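\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\C{\mathbb{C}}
\def\N{\mathbb{N}}
\def\R{\mathbb{R}}
\def\PP{\mathbb{P}}
\def\cC{\mathcal{C}}
\def\cP{\mathcal{P}}
\def\nn{\mathbf{N}}
\def\ee{\mathbf{e}}
\def\zz{\mathbf{z}}
\def\ol{\overline}

\title{A short proof of B\'ezout bounds for quasianalytic graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rainer recently estimated, by means of the Bang degree, how often an algebraic curve can meet the graph of a quasianalytic function. We prove this estimate from scratch by one induction and one application of Cauchy's inequality. The original statement allows weights whose root sequence is almost increasing with a constant $H$. For $H=1$, we recover it exactly. For large $H$, we show that it is false as stated, and we prove a corrected version for all $H$. We also give a short proof that Rainer's random graphs have few rational points, which lowers the bound for the logarithm of their norming constant from $O(d^7)$ to $O(d^4)$.
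\end{abstract}

\maketitle

\section{Introduction}

How many points can the graph $\Gamma(f)$ of a transcendental function $f$ share with an algebraic curve of degree $d$? For holomorphic $f$, estimates of this kind, known as \emph{B\'ezout bounds}, were obtained by Tijdeman \cite{Tij}, Coman and Poletsky \cite{CP}, Brudnyi \cite{Bru}, and Comte and Yomdin \cite{CY}, among others. Rainer \cite{R26} extended the theory to quasianalytic Denjoy--Carleman classes.

Let $f:[0,1]\to[0,1]$, and let $p$ belong to the space $\cP_2^d$ of real bivariate polynomials of degree at most $d$. Write $\zz(p,f)$ for the number of zeros of
\[
h(x):=p(x,f(x))
\]
in $[0,1]$. Zeros are always counted with multiplicities, and $\|\cdot\|_K$ is the supremum norm on $K$. The main result of \cite{R26}, Theorem 3.1 there, bounds $\zz(p,f)$ by a Bang degree that is computed from $d$, the derivative bounds of $f$, and the quotient $\|p\|_{[0,1]^2}/\|p\|_{\Gamma(f)}$. Its proof has two parts. The derivatives of $h$ are estimated with Fa\`a di Bruno's formula for multilinear maps, a lemma on products of weights, and a combinatorial identity. The zeros of $h$ are then counted by quoting a theorem of Bang \cite{Bang}. The proofs of that theorem in \cite[Sections 2--3]{NSV} and \cite[Section 3]{R22} introduce a sequence of norms on the jets of $h$, establish a growth inequality for them, glue them together along the zeros of the derivatives, and count level crossings.

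We keep the division into two parts and replace both arguments. For the zero count, we compare all derivatives of $h$ with one explicit barrier, so that only a single integral has to be evaluated (Proposition~\ref{p:zeros}). For the derivatives, we substitute a Taylor polynomial of $f$ into $p$ and use Cauchy's inequality, so that only a geometric series has to be summed (Proposition~\ref{p:comp}). Apart from this, the proof of the B\'ezout bound (Theorem~\ref{t:main}) needs just Rolle's theorem and Markov's inequality.

Both arguments have precursors. The first is a continuous version of the double induction by which Bang's estimate near a flat point is proved in \cite[Lemma 1]{Boman} and \cite[Lemma 3.1]{ZZ}; see also \cite{Cohen}. Those lemmas treat one zero of infinite order, with weaker constants. The barrier removes one of the two inductions, allows scattered zeros, and gives the exact constant $e$ of the Bang degree. Its slopes are those in Bang's differential inequality \cite[Section 5.1]{NSV}, and the use of Rolle's theorem is also Bang's. The device of applying Cauchy's inequality to a function of the Taylor polynomial was used by Rudin \cite{Rudin} to estimate the derivatives of $1/f$.

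The statement of \cite[Theorem 3.1]{R26} needs a correction. It assumes that a certain sequence attached to the weight is almost increasing with a constant $H\ge1$, and \emph{it is false as stated when $H$ is large} (Example~\ref{e:counter}). Theorem~\ref{t:main} contains it unchanged for $H=1$, which is the case used in all applications in \cite{R26}. For $H>1$, it contains both natural repairs: the original bound holds under the inequality that the original proof actually uses, and under the original hypothesis the bound holds once the parameter $2$ in the Bang degree is replaced by $2H$.

The Diophantine application in \cite{R26} concerns a random Fourier series $f_\xi$. It rests on the almost sure estimate $\ee_d(f_\xi)=O(d^7)$ for the logarithm of the norming constant of $\Gamma(f_\xi)$. This is derived there from a lower bound for a random interpolation determinant and the Carbery--Wright inequalities; a related result for random power series is in \cite[Section 4]{CY}. We observe instead that $\Gamma(f_\xi)$ is very unlikely to lie in a given set of small area (Lemma~\ref{l:area}). A union bound over a net of polynomials then gives $\ee_d(f_\xi)=O(d^4)$ (Proposition~\ref{p:random}).

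Section~\ref{s:weights} fixes the notation. The B\'ezout bound and the counterexample are in Section~\ref{s:main}. Section~\ref{s:norming} expresses the bound through the norming constant, and Section~\ref{s:rational} deals with rational points and random graphs.

\section{Weights and the Bang degree}\label{s:weights}

Our terminology follows \cite{R26}.

\subsection{Weights and smooth functions}

An \emph{admissible weight} is a sequence $\mu=(\mu_j)_{j\ge1}$ of reals with $0<\mu_1\le\mu_2\le\cdots$. It is \emph{quasianalytic} if $\sum_j1/\mu_j=\infty$. Given $M_0>0$, we put $M_j:=M_0\mu_1\cdots\mu_j$.

\begin{definition}
For $1\le N\le\infty$, a real function $f\in\cC^N([0,1])$ is \emph{$(\mu^{|N},M_0)$-smooth} if $\|f^{(j)}\|_{[0,1]}\le M_j$ for all integers $0\le j\le N$. It is \emph{of class $\cC_M$} if it is $((\rho\mu)^{|\infty},C)$-smooth for some $\rho,C>0$.
\end{definition}

\subsection{The Bang degree}

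\begin{definition}
Let $\mu$ be an admissible weight and $A,a,b>0$. Let $j_0$ be the least nonnegative integer with $Ae^{-j_0}\le b$. The quadruple $(\mu,A,a,b)$ is \emph{admissible} if $\sum_{j>j_0}1/\mu_j>ae$, and then its \emph{Bang degree} is
\[
\nn(\mu,A,a,b):=2\max\Big\{n\in\N:\sum_{j=j_0+1}^n\frac1{\mu_j}<ae\Big\}.
\]
\end{definition}

Empty sums are zero, so the Bang degree is at least $2j_0$. For a quasianalytic weight, every quadruple is admissible.

\section{Counting intersections with algebraic curves}\label{s:main}

With an admissible weight $\mu$ and $M_0>0$ we associate
\[
a_j:=\Big(\frac{\mu_1\cdots\mu_j}{j!}\Big)^{1/j},\qquad
\ol m:=M_0\sqrt{1+M_1^{-2}}=\sqrt{M_0^2+\mu_1^{-2}}.
\]
We assume that there are constants $\kappa,\lambda\ge1$ with
\begin{equation}\label{eq:hyp}
a_i^i\le\kappa\,(\lambda a_k)^i,\qquad 1\le i\le k.
\end{equation}

\begin{theorem}\label{t:main}
Let $\mu$ be an admissible weight with \eqref{eq:hyp}. Given $M_0>0$, $B_0\ge b_0>0$, and an integer $d\ge1$, put
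\[
A:=\tfrac12e^{4\kappa\ol m}d^{2d}B_0,\qquad \nn:=\nn(\mu,A,2\lambda,b_0),
\]
where the quadruple is supposed to be admissible. Then
\[
\zz(p,f)\le\nn
\]
for every $(\mu^{|\nn},M_0)$-smooth $f:[0,1]\to[0,1]$ and every $p\in\cP_2^d$ with $\|p\|_{\Gamma(f)}\ge b_0$ and $\|p\|_{[0,1]^2}\le B_0$.
\end{theorem}

For comparison, \cite[Theorem 3.1]{R26} assumes that $a_i\le Ha_k$ for $i\le k$ and asserts that
\begin{equation}\label{eq:orig}
\zz(p,f)\le\nn(\mu,\tfrac12e^{4H\ol m}d^{2d}B_0,2,b_0).
\end{equation}
Three choices of the constants in Theorem~\ref{t:main} are relevant.
\begin{enumerate}
\item For $\kappa=\lambda=1$, we get precisely this assertion with $H=1$.
\item For $(\kappa,\lambda)=(H,1)$, we get \eqref{eq:orig} for any $H$, provided that $a_i^i\le Ha_k^i$ for $i\le k$. This is the inequality used in the proof of \cite[Lemma 3.4]{R26}; the hypothesis made there only yields $a_i^i\le H^ia_k^i$.
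\item For $(\kappa,\lambda)=(1,H)$, condition \eqref{eq:hyp} is the hypothesis of \cite{R26}, and we get the corrected bound $\nn(\mu,\frac12e^{4\ol m}d^{2d}B_0,2H,b_0)$.
\end{enumerate}

The theorem will follow from two propositions. The first is Bang's zero estimate.

\begin{proposition}\label{p:zeros}
Let $0<\nu_1\le\dots\le\nu_n$, and let $0\le j_0<n$ be an integer with $\sum_{j=j_0+1}^n1/\nu_j\ge e$. Let $A>0$ and $A_j:=A\nu_1\cdots\nu_j$. Suppose that the real function $h\in\cC^n([0,1])$ satisfies $\|h^{(j)}\|_{[0,1]}\le A_j$ for $1\le j\le n$. If $x_*\in[0,1]$ and one of the intervals $[0,x_*]$, $[x_*,1]$ contains at least $n$ zeros of $h$, then $|h(x_*)|<Ae^{-j_0}$.
\end{proposition}

\begin{proof}
By symmetry, let the zeros lie in $[0,x_*]$. Apply Rolle's theorem repeatedly to $n$ of them, and record the largest zero obtained at each stage. This gives points
\[
0=:t_n\le t_{n-1}\le\dots\le t_0\le x_*\qquad\text{with } h^{(j)}(t_j)=0\text{ for } j<n.
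\]
Let $L$ be the continuous piecewise linear function that starts at $L(0)=n$ and falls from $i$ to $i-1$ with slope $-e\nu_i$, for $i=n,\dots,j_0+1$. By assumption, it does not reach $j_0$ before time $1$. So $j_0\le L\le n$ on $[0,1]$. We show by descending induction on $j$ that
\begin{equation}\label{eq:barrier}
|h^{(j)}(x)|\le A_j\,e^{j-L(x)},\qquad t_j\le x\le1.
\end{equation}
If $j=n$, or if $L(x)<j$, then $j\ge1$ and \eqref{eq:barrier} follows from $|h^{(j)}|\le A_j$. Otherwise $j<n$ and $L(x)\ge j$. Then $-L'\ge e\nu_{j+1}$ on $(0,x)$, apart from the corners, and \eqref{eq:barrier} for $j+1$ gives
\[
|h^{(j)}(x)|\le\int_{t_j}^xA_{j+1}e^{j+1-L(t)}\,dt
\le A_j\int_{t_j}^x-L'(t)\,e^{j-L(t)}\,dt<A_j\,e^{j-L(x)}.
\]
This proves \eqref{eq:barrier}. For $j=0$ we are always in the last case, so $|h(x_*)|<Ae^{-L(x_*)}\le Ae^{-j_0}$.
\end{proof}

\begin{proposition}\label{p:comp}
Assume \eqref{eq:hyp}. Let $k\ge1$, let $f:[0,1]\to[0,1]$ be $(\mu^{|k},M_0)$-smooth, and let $p\in\cP_2^d$ with $d\ge1$. Then $h(x)=p(x,f(x))$ satisfies
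\[
\|h^{(k)}\|_{[0,1]}\le\tfrac12e^{4\kappa\ol m}d^{2d}\,\|p\|_{[0,1]^2}\,(2\lambda)^k\mu_1\cdots\mu_k.
\]
\end{proposition}

\begin{proof}
We may assume that $\|p\|_{[0,1]^2}=1$. Markov's inequality says that $\|q'\|_{[0,1]}\le2d^2\|q\|_{[0,1]}$ for univariate polynomials $q$ of degree at most $d$. Since $\partial^\alpha p=0$ for $|\alpha|>d$, it gives $\|\partial^\alpha p\|_{[0,1]^2}\le2^{|\alpha|}d^{2d}$ for all $\alpha$. By Taylor expansion,
\begin{equation}\label{eq:growth}
|p(u+v)-p(u)|\le d^{2d}\big(e^{2|v_1|+2|v_2|}-1\big),\qquad u\in[0,1]^2,\ v\in\C^2.
\end{equation}
Fix $x\in[0,1]$, and put
\[
u:=(x,f(x)),\qquad v(z):=\Big(z,\ \sum_{i=1}^k\frac{f^{(i)}(x)}{i!}z^i\Big),\qquad g(z):=p(u+v(z))-p(u).
\]
Then $g$ is a polynomial, and $g^{(k)}(0)=h^{(k)}(x)$ by the chain rule. Let $|z|=r:=1/(2\lambda a_k)$. By \eqref{eq:hyp}, we have $(a_ir)^i\le\kappa2^{-i}$ for $i\le k$, whence
\[
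|v_1(z)|=\frac{a_1r}{\mu_1}\le\frac{\kappa\ol m}2,\qquad
|v_2(z)|\le M_0\sum_{i=1}^k(a_ir)^i\le\kappa\ol m.
\]
Now \eqref{eq:growth} yields $|g(z)|\le d^{2d}(e^{3\kappa\ol m}-1)\le\frac12e^{4\kappa\ol m}d^{2d}$, because $t^3-\frac12t^4\le\frac{27}{32}<1$ for all real $t$. As $k!\,r^{-k}=(2\lambda)^k\mu_1\cdots\mu_k$, the assertion is Cauchy's inequality for $g^{(k)}(0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $j_0$ be as in the definition of $\nn$, and put $n:=\nn/2+1$ and $\nu_j:=2\lambda\mu_j$. Then $\sum_{j=j_0+1}^n1/\nu_j\ge e$. Moreover $n\le\nn$, since $\nn$ is even and nonzero. (If $\nn=0$, then $j_0=0$ and $\ol m\ge1/\mu_1\ge2e$; but the latter gives $A>b_0$, that is, $j_0\ge1$.) So $\|h^{(j)}\|_{[0,1]}\le A\nu_1\cdots\nu_j$ for $1\le j\le n$, by Proposition~\ref{p:comp}. Choose $x_*$ with $|h(x_*)|\ge b_0\ge Ae^{-j_0}$. By Proposition~\ref{p:zeros}, each of $[0,x_*]$ and $[x_*,1]$ contains at most $n-1=\nn/2$ zeros of $h$.
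\end{proof}

We now show that the correction for large $H$ cannot be avoided.

\begin{example}\label{e:counter}
Let $d\ge3$, let $T_d$ be the Chebyshev polynomial of degree $d$, and take
\[
\mu_j=\max\{j,d\},\qquad M_0=1,\qquad f(x)=\tfrac12(1+\cos(dx)),\qquad p=T_d(2Y-1).
\]
The weight is admissible and quasianalytic, and $f$ is $(\mu^{|\infty},1)$-smooth because $M_j\ge d^j$. Each $a_j$ is a geometric mean of numbers $\mu_i/i\in[1,d]$, so $a_i\le Ha_k$ holds with $H=d$. We have $p(x,f(x))=\cos(d^2x)$. Thus we may take $B_0=b_0=1$, and
\[
\zz(p,f)>d^2/\pi-1.
\]
On the other hand, consider $\nn=\nn(\mu,\frac12e^{4H\ol m}d^{2d},a,1)$ for fixed $a>0$. Since $H\ol m=\sqrt{d^2+1}$, we have $d\le j_0\le2d\log d+4d+1$. Hence $\sum_{j=j_0+1}^n1/\mu_j\ge\log\frac{n+1}{j_0+1}$, and
\[
\nn\le2e^{ae}(2d\log d+4d+2).
\]
This is less than $\zz(p,f)$ for large $d$. For instance, if $a=2$ and $d=10^5$, then $\nn<1.3\cdot10^9$ while $\zz(p,f)>3.1\cdot10^9$. So \eqref{eq:orig} fails under the hypothesis $a_i\le Ha_k$, and it still fails if its parameter $2$ is replaced by any constant independent of $H$. As $f$ is transcendental, the example also applies to \cite[Theorem 4.2]{R26}.
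\end{example}

\section{The bound in terms of the norming constant}\label{s:norming}

\subsection{The norming constant}

For continuous $f:[0,1]\to[0,1]$ and $p\ne0$, let
\[
\ee(p,f):=\log\frac{\|p\|_{[0,1]^2}}{\|p\|_{\Gamma(f)}}\in[0,\infty].
\]
Denote by $\ee_d(f)$ and $\zz_d(f)$ the suprema of $\ee(p,f)$ and, for smooth $f$, of $\zz(p,f)$ over $\cP_2^d\setminus\{0\}$. Then $\exp\ee_d(f)$ is the norming constant of $\Gamma(f)$ in the sense of \cite{BY}. We call $f$ \emph{transcendental} if no nonzero polynomial vanishes on $\Gamma(f)$. As $\cP_2^d$ has finite dimension, this holds if and only if $\ee_d(f)<\infty$ for all $d$.

For a quasianalytic weight $\mu$, consider the nondecreasing function $\eta_\mu(t):=\nn(\mu,e^t,2,1)$, $t\in\R$. The next result is \cite[Theorem 4.2]{R26}, corrected in the same way as above.

\begin{theorem}\label{t:norming}
Let $\mu$ be a quasianalytic weight with \eqref{eq:hyp}, and let $f:[0,1]\to[0,1]$ be transcendental and $(\mu^{|\infty},M_0)$-smooth. Then, for $d\ge1$ and $p\in\cP_2^d\setminus\{0\}$,
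\[
\zz(p,f)\le\eta_{\lambda\mu}\big(2d\log d+\ee(p,f)+4\kappa\ol m-\log2\big).
\]
The same inequality holds with $\zz_d(f)$ and $\ee_d(f)$ in place of $\zz(p,f)$ and $\ee(p,f)$.
\end{theorem}

\begin{proof}
Take $B_0=\|p\|_{[0,1]^2}$ and $b_0=\|p\|_{\Gamma(f)}$ in Theorem~\ref{t:main}, and note that $\nn(\mu,A,2\lambda,b_0)=\nn(\lambda\mu,A/b_0,2,1)$.
\end{proof}

\subsection{Denjoy weights}

For $s\in[0,1]$, let $\cC_{M_s}$ be the class defined by the Denjoy weight $(j\log^s(ej))_{j\ge1}$.

\begin{corollary}[{cf.\ \cite[Corollary 4.10]{R26}}]\label{c:Denjoy}
If $s\in[0,1]$ and $f:[0,1]\to[0,1]$ is transcendental and of class $\cC_{M_s}$, then there is $C=C(f)$ with $\zz_d(f)\le C(d+\ee_d(f))^C$ for all $d\ge1$.
\end{corollary}

\begin{proof}
For suitable $\rho,M_0>0$, the function $f$ is $(\mu^{|\infty},M_0)$-smooth with $\mu_j=\rho j\log(ej)$. Since $\mu_j/j$ increases, so does $a_j$, and \eqref{eq:hyp} holds with $\kappa=\lambda=1$. For $t\ge0$, $j_0=\lceil t\rceil$, and $n=\eta_\mu(t)/2$, comparison with an integral gives
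\[
\log\frac{\log(e(n+1))}{\log(e(j_0+1))}\le\sum_{j=j_0+1}^n\frac1{j\log(ej)}<2e\rho.
\]
So $\eta_\mu(t)\le2(e(t+2))^{\exp(2e\rho)}$, and Theorem~\ref{t:norming} applies.
\end{proof}

\section{Rational points and random graphs}\label{s:rational}

\subsection{From the norming constant to rational points}

The \emph{height} of a rational point is the largest absolute value of the numerators and denominators of its coordinates, written in lowest terms. In \cite{R26}, the following corollary is deduced from a result of Pila \cite{Pila}. With Proposition~\ref{p:comp} at hand, the underlying determinant method of Bombieri and Pila \cite{BP} takes only a few lines, so we include it.

\begin{corollary}[{\cite[Corollary 5.1]{R26}}]\label{c:rat}
Let $f$ be as in Corollary~\ref{c:Denjoy}, and suppose that $\ee_d(f)$ grows at most polynomially in $d$. Then there is $C=C(f)$ such that, for $T\ge e$, at most $C(\log T)^C$ rational points of $\Gamma(f)$ have height at most $T$.
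\end{corollary}

\begin{proof}
Let $\mu$, $\rho$, $M_0$ be as in the preceding proof. Put $d:=\lceil\log T\rceil$ and $N:=\binom{d+2}2$, and let $g_1,\dots,g_N$ be the functions $x^if(x)^j$ with $i+j\le d$. By Proposition~\ref{p:comp},
\[
\|g_l^{(k)}\|_{[0,1]}\le k!\,AR^k\quad\text{for } 0\le k<N,\qquad A:=e^{4\ol m}d^{2d},\quad R:=2\rho\log(eN).
\]
Let $x_0,\dots,x_{N-1}$ be distinct points in an interval of length $\delta/R$, where $0<\delta<1$. In terms of divided differences,
\[
\Delta:=\det(g_l(x_k))=\det(g_l[x_0,\dots,x_k])\prod_{i<k}(x_k-x_i),
\]
and $|g_l[x_0,\dots,x_k]|\le AR^k$. Since $(N-1)/2\ge d^2/4$, we find
\[
T^{2dN}|\Delta|\le\big(e^{2d^2}NA\,\delta^{d^2/4}\big)^N<1
\]
for a suitable $\delta$ depending only on $\ol m$. If the points $(x_k,f(x_k))$ are rational of height at most $T$, then each row of the matrix has a common denominator of size at most $T^{2d}$, and so $\Delta=0$. Therefore all such points over one interval of length $\delta/R$ are zeros of a single nonzero $p\in\cP_2^d$. Their total number is at most $\lceil R/\delta\rceil\,\zz_d(f)$, and Corollary~\ref{c:Denjoy} finishes the proof.
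\end{proof}

\begin{definition}[{cf.\ \cite[Definition 5.2]{R26}}]
Let $\mu$ be an admissible weight and $M_0=1$. Suppose that $\omega_M(t):=\sup_{k\ge0}\log(t^k/M_k)$ is $O(t)$ as $t\to\infty$. For independent random variables $\xi_1,\xi_2,\dots$ with uniform distribution on $[-1,1]$, put
\[
f_\xi(x):=\frac12+\sum_{n\ge1}\xi_nc_n\cos(2\pi nx),\qquad c_n:=\frac{e^{-\omega_M(2\pi n)}}{4n^2}.
\]
\end{definition}

\begin{proposition}\label{p:random}
The functions $f_\xi$ satisfy:
\begin{enumerate}
\item $f_\xi$ takes values in $[0,1]$ and is $(\mu^{|\infty},1)$-smooth.
\item If $\omega_M(t)=o(t)$, then $f_\xi$ is almost surely not real analytic.
\item Almost surely, $f_\xi$ is transcendental and $\ee_d(f_\xi)=O(d^4)$.
\end{enumerate}
\end{proposition}

We postpone the proof to Section~\ref{ss:proof}.

\begin{theorem}[{\cite[Theorem 5.5]{R26}}]
Let $\mu$ be the Denjoy weight with parameter $s\in(0,1]$. Almost surely, there is $C=C(\xi)$ such that, for all $T\ge e$, the graph of $f_\xi$ has at most $C(\log T)^C$ rational points of height at most $T$.
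\end{theorem}

\begin{proof}
Here $M_k\ge k!$, so $\omega_M(t)\le t$. Combine Proposition~\ref{p:random} with Corollary~\ref{c:rat}.
\end{proof}

\subsection{Proof of Proposition~\ref{p:random}}\label{ss:proof}

Parts (1) and (2) are proved as in \cite{R26}. The function $\omega_M$ is nonnegative and nondecreasing, so $c_n$ decreases and $\sum c_n\le\pi^2/24<\frac12$. Together with $(2\pi n)^jc_n\le M_j/(4n^2)$, this gives (1). Almost surely $|\xi_n|\ge\frac12$ infinitely often. If $\omega_M(t)=o(t)$, the Fourier coefficients of $f_\xi$ then do not decay exponentially, which gives (2).

Part (3) rests on the following lemma, in which $|S|$ is the Lebesgue measure of a set $S$.

\begin{lemma}\label{l:area}
For every compact $S\subseteq[0,1]^2$ and every $n\ge1$,
\[
\PP\big(\Gamma(f_\xi)\subseteq S\big)\le\frac{|S|^n}{c_1\cdots c_n}.
\]
\end{lemma}

\begin{proof}
Call this probability $P$. For $x\in[0,1]^n$, let $D(x):=\det(\cos(2\pi lx_k))_{k,l=1}^n$. If the $\xi_l$ with $l>n$ are fixed, then the map $(\xi_1,\dots,\xi_n)\mapsto(f_\xi(x_1),\dots,f_\xi(x_n))$ is affine with determinant $c_1\cdots c_nD(x)$. It sends our event into the product of the sections $S_{x_k}:=\{y:(x_k,y)\in S\}$. Comparing volumes and averaging over the fixed variables, we obtain
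\[
2^nc_1\cdots c_n\,|D(x)|\,P\le|S_{x_1}|\cdots|S_{x_n}|.
\]
Integrate over $x\in[0,1]^n$. The right-hand side gives $|S|^n$. On the left, by orthogonality of the cosines,
\[
\int|D(x)|\,dx\ge\int D(x)\prod_{k=1}^n\cos(2\pi kx_k)\,dx=2^{-n}.\qedhere
\]
\end{proof}

We combine the lemma with a net argument, as is customary for the smallest singular value of a tall random matrix; see e.g.\ \cite{LPRT}. We also use the Remez inequality of Brudnyi and Ganzburg \cite{BG}: if $q\in\cP_2^d$ and $S\subseteq[0,1]^2$ has positive measure, then
\begin{equation}\label{eq:Remez}
\|q\|_{[0,1]^2}\le(8/|S|)^d\,\|q\|_S.
\end{equation}

Fix $d\ge1$ and put
\[
N:=\dim\cP_2^d,\qquad n:=2dN=d(d+1)(d+2),\qquad\varepsilon:=\tfrac1{24}(c_n/8)^{2d}.
\]
By the usual volume comparison, the unit sphere of $(\cP_2^d,\|\cdot\|_{[0,1]^2})$ contains an $\varepsilon$-net with at most $(3/\varepsilon)^N$ elements. If $\ee_d(f_\xi)>\log(1/\varepsilon)$, then some $p$ on this sphere has $\|p\|_{\Gamma(f_\xi)}<\varepsilon$. Hence, for some $q$ in the net, $\Gamma(f_\xi)$ lies in
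\[
S_q:=\{u\in[0,1]^2:|q(u)|\le2\varepsilon\}.
\]
By \eqref{eq:Remez}, $|S_q|\le8(2\varepsilon)^{1/d}$. So Lemma~\ref{l:area} gives
\[
\PP\Big(\ee_d(f_\xi)>\log\frac1\varepsilon\Big)
\le\Big(\frac3\varepsilon\Big)^N\Big(\frac{8(2\varepsilon)^{1/d}}{c_n}\Big)^{2dN}
=\big(12\,\varepsilon\,(8/c_n)^{2d}\big)^N=2^{-N}.
\]
This is summable in $d$. By the Borel--Cantelli lemma, almost surely, for all large $d$,
\[
\ee_d(f_\xi)\le\log24+2d\log(32n^2)+2d\,\omega_M(2\pi n)=O(d^4).
\]
Being nondecreasing in $d$, $\ee_d(f_\xi)$ is then finite for every $d$, so $f_\xi$ is transcendental. \qed

\begin{thebibliography}{99}

\bibitem{Bang} T.~Bang, \emph{The theory of metric spaces applied to infinitely differentiable functions}, Math. Scand. \textbf{1} (1953), 137--152.

\bibitem{Boman} J.~Boman, \emph{On the intersection of classes of infinitely differentiable functions}, Ark. Mat. \textbf{5} (1964), 301--309.

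\bibitem{BP} E.~Bombieri and J.~Pila, \emph{The number of integral points on arcs and ovals}, Duke Math. J. \textbf{59} (1989), 337--357.

\bibitem{Bru} A.~Brudnyi, \emph{On local behavior of holomorphic functions along complex submanifolds of $\C^N$}, Invent. Math. \textbf{173} (2008), 315--363.

\bibitem{BY} A.~Brudnyi and Y.~Yomdin, \emph{Norming sets and related Remez-type inequalities}, J. Aust. Math. Soc. \textbf{100} (2016), 163--181.

\bibitem{BG} Yu.~A. Brudnyi and M.~I. Ganzburg, \emph{On an extremal problem for polynomials in $n$ variables}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{37} (1973), 344--355.

\bibitem{Cohen} P.~J. Cohen, \emph{A simple proof of the Denjoy--Carleman theorem}, Amer. Math. Monthly \textbf{75} (1968), 26--31.

\bibitem{CP} D.~Coman and E.~A. Poletsky, \emph{Transcendence measures and algebraic growth of entire functions}, Invent. Math. \textbf{170} (2007), 103--145.

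\bibitem{CY} G.~Comte and Y.~Yomdin, \emph{Zeroes and rational points of analytic functions}, Ann. Inst. Fourier \textbf{68} (2018), 2445--2476.

\bibitem{LPRT} A.~E. Litvak, A.~Pajor, M.~Rudelson, and N.~Tomczak-Jaegermann, \emph{Smallest singular value of random matrices and geometry of random polytopes}, Adv. Math. \textbf{195} (2005), 491--523.

\bibitem{NSV} F.~Nazarov, M.~Sodin, and A.~Volberg, \emph{Lower bounds for quasianalytic functions, I. How to control smooth functions}, Math. Scand. \textbf{95} (2004), 59--79.

\bibitem{Pila} J.~Pila, \emph{Mild parameterization and the rational points of a Pfaff curve}, Comment. Math. Univ. St. Pauli \textbf{55} (2006), 1--8.

\bibitem{R22} A.~Rainer, \emph{Quantitative tame properties of differentiable functions with controlled derivatives}, arXiv:2208.04006.

\bibitem{R26} A.~Rainer, \emph{B\'ezout bounds and rational points on quasianalytic graphs}, arXiv:2610.21725, version dated October 15, 2026.

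\bibitem{Rudin} W.~Rudin, \emph{Division in algebras of infinitely differentiable functions}, J. Math. Mech. \textbf{11} (1962), 797--809.

\bibitem{Tij} R.~Tijdeman, \emph{On the number of zeros of general exponential polynomials}, Indag. Math. \textbf{33} (1971), 1--7.

\bibitem{ZZ} C.~Zhang and Z.~Zhu, \emph{Maximal growth of the Stein--Wainger oscillatory integral}, arXiv:2603.23238.

\end{thebibliography}

\end{document}
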